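\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vn}{\mathbf{n}}
\title{Solution of the Potts-3 Matrix Model in a Magnetic Field\\ and to All Orders in $1/N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the equations of motion of the cubic Potts-$q$ matrix model are solved by a topological recursion, for every integer $q$ and arbitrary magnetic fields. For $q=3$ we give the initial data explicitly. It follows that the generating function of three-coloured cubic maps of any genus, with any prescribed boundary colours, is a rational function of four algebraic series. We also derive the scaling form of the planar free energy in a field, and from it the exponents $\beta=1/2$, $\gamma=3/2$, $\delta=4$.
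\end{abstract}

\section{Introduction :}

Matrix models describe statistical systems coupled to two-dimensional gravity. For the Ising model, both the effect of a magnetic field \cite{BK} and the full $1/N$ expansion \cite{EO} are known. The Potts-$q$ model \cite{kazakov} is harder, because for $q\geq3$ its matrices do not form a chain.

Bonnet \cite{bonnet} closed the planar loop equations of the Potts-3 model in zero field, and obtained a degree five equation for the resolvent which contains four unknown moments. Other planar, zero field solutions are given in \cite{daul,PZJ,EB,BBG,ANW}. Algebraicity was proved in \cite{BBM}. Recently, Bousquet-M\'elou and Notarantonio \cite{BMN} determined the series explicitly and found that they have degree 11. Atkin, Niedner and Wheater \cite{ANW} asked whether the planar solution extends to higher genus by topological recursion.

In this letter we remove the restrictions to genus zero and to zero field. We first establish a topological recursion for all $q$ and all fields (Result 1).

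We then solve the case $q=3$. Everything is expressed through four series $v_1,v_2,v_3,R$ defined by an explicit polynomial system (Result 2). Every expectation value of a product of traces is, at each order in $1/N$, a rational function of these series (Result 3).

Last, we derive the magnetic equation of state near the critical point (Result 4). Its exponents are those predicted by the KPZ relation \cite{KPZ}.

The closest work on unequal couplings is that of Kulanthaivelu \cite{kul}, who obtained by computer elimination an equation for the planar resolvent with fixed boundary colour. Its coefficients contain moments which are left undetermined. Here these moments are determined, and so are their higher genus corrections.

Several ingredients are borrowed. The auxiliary matrix is that of \cite{kazakov,daul}, and the equation for the external field integral is that of \cite{GN}. The passage from quadratic loop equations to residues follows \cite{EO,BEO}. Reference \cite{BEO} treats loop and height models, which are close to the Potts model but are defined by eigenvalue integrals with two-body interactions. The link between Potts-3 and the $D_4$ diagram is classical \cite{kostov,ANW}, and Weyl groups were used to build spectral curves in \cite{BEW}. A rational parametrization of the zero field planar curve appears in \cite{ANW}.

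\section{The Potts-$q$ model to all orders in $1/N$ :}

Consider the integral over $N\times N$ hermitian matrices
\begin{equation}
\label{Z}
Z=\int dX\prod_{i=1}^q d\Phi_i\;
\exp\Big(-\frac1\hbar\tr\Big[\frac{X^2}{2c}+\sum_i\big(V_i(\Phi_i)-X\Phi_i\big)\Big]\Big),
\qquad V_i(\phi)=\frac{U_i}{2}\phi^2-\frac{g_i}{3}\phi^3,
\end{equation}
with $\hbar=t/N$, defined by its expansion in the $g_i$. The couplings $U_i,g_i,c$ are non-zero complex numbers, and we assume $1/\sigma\equiv1/c-\sum_i1/U_i\neq0$.

The propagator of the $\Phi_i$ is $\delta_{ij}/U_i+\sigma/(U_iU_j)$. For $U_i=U$, the model counts cubic maps with a weight $t$ per face, $g_i$ per vertex of colour $i$, and a relative weight $\nu=1+U/\sigma$ per monochromatic edge. Unequal $g_i$ are magnetic fields. For $q=3$, equal couplings and $t=1$, integrating out $X$ gives the model of \cite{bonnet}, whose constants $(g,U,c)$ are our $(-g,U-c,-c)$.

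Indices $a,b$ will run over $0,\dots,q$. We write $b\sim a$ when exactly one of them is $0$. We set $C_{aa}=2$, $C_{ab}=1$ for $b\sim a$, and $C_{ab}=0$ otherwise.

\subsection*{The equations of motion}

Let $A_i$ be the integral over $\Phi_i$ at fixed $X$. At each order in $g_i$, $\log A_i$ is a polynomial in the $P_k=\hbar\tr X^k$, with $P_0=t$. Introduce
\begin{equation}
J_0(x)=\sum_{k\geq0}\frac{P_k}{x^{k+1}},\qquad
J_i(x)=\hbar^2\sum_{k\geq1}kx^{k-1}\frac{\partial}{\partial P_k}.
\end{equation}
In an expectation value, $J_i$ acts on the factor $A_i$ only, and the $J_0$ multiply the result. The connected correlators are symmetric and expand as
\begin{equation}
\langle J_{a_1}(x_1)\cdots J_{a_n}(x_n)\rangle_{\rm conn}
=\sum_{h\geq0}\hbar^{2h+2n-2}\,W_h^{a_1\dots a_n}(x_1,\dots,x_n).
\end{equation}
Here $W_h$ is a sum over connected ribbon graphs of genus $h$. Each $J_0$ is a marked $X$ vertex. Each $J_i(x)$ is a marked face of a graph of $A_i$, whose $X$ legs are left dangling. We write $W^a_h(x;I)$, where $I$ is the list of the other arguments $(a_k,x_k)$.

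Let $\Gamma$ be the circle $|x|=\rho$, and put
\[
D_0=\{|x|\leq\rho\},\qquad D_i=\{|x|\geq\rho\}\cup\{\infty\}.
\]
For $\rho$ small and then $t$ small, all the $W_h$ converge when each $x_k$ is near $\Gamma$ or outside $D_{a_k}$. To see this, absorb the Gaussian part of the $A_i$ into the $X$ propagator, which becomes $\sigma$. A graph with $V$ cubic vertices and marked vertices of total degree $\ell$ then has $O(V+\ell+n)$ edges and at most $3V+2$ dangling legs. The number of such graphs with $E$ edges is at most ${\rm const}(h,n)\,K^E$, with $K$ independent of $h$ and $n$ \cite{BC}. This gives convergence for $|t|\leq1$, some large $\rho$ and small $g_i$. The rescaling $(x,t,g_i)\to(\epsilon x,\epsilon^2t,g_i/\epsilon)$ then gives the claim.

Since $P_0$ is constant, $W^0_h(x;I)=O(x^{-2})$, apart from the term $t/x$ in $W_0^0(x)$.

Denote by $[\ ]_+$ and $[\ ]_-$ the non-negative and negative parts of a Laurent series in $x$. Inserting the matrix $\Phi_i$ in $A_i$ amounts to applying $\hbar\,\partial/\partial X$, which gives $J_i(x)A_i$ at $x=X$. A second derivative acts either on the $P_k$, or on a power $X^m$, which it turns into $[J_0(x)x^m]_+$ at $x=X$. Thus the translation of $\Phi_i$ yields
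\begin{equation}
\label{leg}
\big(J_i^2+[J_0J_i]_+-p_iJ_i+x/g_i\big)A_i=0,\qquad p_i=U_i/g_i .
\end{equation}
This holds identically in $x$ and the $P_k$, because $N$ is arbitrary. We may apply further operators $J_i(x_k)$ to it, using
\begin{equation}
\label{comm}
[J_i(x'),J_0(x)]=\hbar^2/(x-x')^2\qquad(|x'|<|x|).
\end{equation}
The change of variables $X\to X+\epsilon(x-X)^{-1}$ gives one more equation. In it, the jacobian contributes $J_0^2$, the Gaussian weight contributes $-[xJ_0/c]_-$, and each $A_i$ contributes $[J_0J_i]_-$.

The $q+1$ equations have the same form. Put $p_0=x/c$, $K_a=\sum_{b\sim a}J_b-p_a$, $\ell_0=0$, $\ell_i=x/g_i$ and $J_I=\prod_kJ_{a_k}(x_k)$. Then
\begin{equation}
\label{eom}
\Big\langle\big(J_a^2+[K_aJ_a]_\mp+\ell_a\big)(x)\,J_I\Big\rangle
+\hbar^2\sum_{k:\,a_k=a}\frac{\partial}{\partial x_k}
\Big\langle\frac{J_a(x)-J_a(x_k)}{x-x_k}\,J_{I\setminus k}\Big\rangle=0,
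\end{equation}
with the upper sign for $a=0$ and the lower sign otherwise.

We now complete the square. Define
\[
H^a_h(x;I)=\sum_bC_{ab}W_h^b(x;I),\qquad
H_h^{aa}(x,x';I)=\sum_{b,b'}C_{ab}C_{ab'}W^{bb'}_h(x,x';I),
\]
with two corrections to $H^a_0(x;I)$: we subtract $p_a$ when $I$ is empty, and we add $(x-x')^{-2}$ when $I$ is the single point $(a,x')$. We abbreviate $H_a(x)=H^a_0(x;\emptyset)$, and set
\begin{equation}
\label{Q}
Q^a_h(x;I)=H^{aa}_{h-1}(x,x;I)+\sum_{\substack{h_1+h_2=h\\ I_1\sqcup I_2=I}}H^a_{h_1}(x;I_1)\,H^a_{h_2}(x;I_2).
\end{equation}
Take four times the connected genus $h$ part of \eq{eom}, and use $(2J_a+K_a)^2=4J_a^2+4K_aJ_a+K_a^2$. The terms $4J_a(x)/(x-x_k)^2$ are accounted for by the second correction. What remains in $Q^a_h$ is made of correlators of $K_a(x)$, the opposite projection $[K_aJ_a]_\pm$, and rational functions of $x$. The first two are holomorphic in $D_a$. Hence:

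\medskip
\noindent(P) \emph{$Q_h^a(x;I)$ extends to $D_a$. Its only finite singularities there are poles of order at most two at the $x_k$ with $a_k=a$. At infinity, $Q^i_h=\delta_{h,0}\,\delta_{I,\emptyset}\,(p_i^2-4x/g_i)+O(1/x)$.}

\subsection*{The disc and the cylinder}

At $t=0$ we have $W^0_0=0$, and $W_0^i$ is the root of $V_i'(W)=x$ which vanishes at $x=0$. So $H_0=-x/\sigma+O(x^2)$ and $H_i^2=p_i^2-4x/g_i$.

Take $t\neq0$ small. By (P) and Rouch\'e's theorem, $H_i^2$ has one simple zero in $D_i$, and $H_0^2$ has two zeros in $D_0$. These two are distinct, since otherwise $W_0^0\sim t/x$ would be entire. Thus $H_a$ is an odd function on a double cover $\Sigma_a$ of $D_a$, where ``odd'' refers to the exchange of the sheets. Each $\Sigma_a$ has two branch points, one of which is $\infty$ if $a\neq0$, and is therefore an annulus.

Unless stated otherwise, each $x_k$ is from now on close to $\Gamma$ and outside $D_{a_k}$. For a single point $I=(a_0,x_0)$, we have $H_0^a(x;I)=Q_0^a/2H_a$. So $H_0^a(x;I)\,dx$ is an odd holomorphic differential on $\Sigma_a$. Its period on $\Gamma$ vanishes, because $W_0^i(x;I)$ is holomorphic inside $\Gamma$ and $W^0_0(x;I)=O(x^{-2})$ outside. We call $\Theta^a(x;a_0,x_0)$ its odd primitive.

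We also need the cylinder at coinciding points. The function
\[
F(x,x')=H_a(x)H_a(x')\big[(x-x')^2H_0^{aa}(x,x')+2\big]
\]
is symmetric and holomorphic near $\Gamma\times\Gamma$. The bracket equals $(x-x')^2\sum_bC_{ab}H^a_0(x;(b,x'))$. By (P), $F$ therefore extends in $x$ to $D_a$, and is $O(x)$ if $a\neq0$. By symmetry, its double Laurent series contains only non-negative powers of $x$ and $x'$ if $a=0$, and only powers at most one if $a\neq0$. Consequently
\[
H_0^{aa}(x,x)=\frac12\,\partial_{x'}^2\,\frac{F(x,x')}{H_a(x)H_a(x')}\Big|_{x'=x}
\]
is even on $\Sigma_a$, has poles only at the finite branch points, and is $O(1/x)$ at infinity.

\subsection*{The recursion}

Call a vector $f=(f_0,\dots,f_q)$ \emph{admissible} if:
\begin{itemize}
\item $f_a$ is holomorphic near $\Gamma$ and outside $D_a$, and $f_0=O(x^{-2})$;
\item $(Cf)_a$ continues to an odd meromorphic function on $\Sigma_a$, with poles only at the finite branch points, and is $O(x^{-3/2})$ at infinity if $a\neq0$.
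\end{itemize}
For such a vector, write $\sum_af_a\Theta^a$ in two ways:
\[
\tfrac12(Cf)_0\Theta^0+\sum_if_i\big(\Theta^i-\tfrac12\Theta^0\big)
=\tfrac12\sum_i(Cf)_i\Theta^i+f_0\Big(\Theta^0-\tfrac12\sum_i\Theta^i\Big).
\]
A product of two odd functions is single-valued. Moreover, $W^0_0(x;I)$ drops out of the derivative of $\Theta^i-\frac12\Theta^0$, and the $W^i_0(x;I)$ drop out of the derivative of $\Theta^0-\frac12\sum_i\Theta^i$. So the left side is meromorphic inside $\Gamma$ and the right side is meromorphic outside. Together they define a rational function, which is $O(x^{-3/2})$ at infinity. Besides the branch points, its only pole is $x_0$, with residue $-f_{a_0}(x_0)$. Hence
\begin{equation}
\label{cauchy}
f_{a_0}(x_0)=\frac12\sum_{a}\sum_{\alpha}\Res_{x=\alpha}\Theta^a(x;a_0,x_0)\,(Cf)_a(x)\,dx ,
\end{equation}
where $\alpha$ runs over the finite branch points of $\Sigma_a$, and residues are taken in the $x$ plane. In particular, the admissible vectors with poles of bounded order form a space of finite dimension.

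We claim that for $2h+n>2$, $W_h^{a_1\dots a_n}$ is a finite sum of products of $n$ admissible vectors. We argue by induction on $2h+n$. \eq{Q} reads
\[
2H_a(x)\,H^a_h(x;I)=Q_h^a-\widetilde Q^a_h,
\]
where $\widetilde Q_h^a$ collects the terms with a smaller value of $2h+n$. By the induction hypothesis and the above properties of the cylinder, $\widetilde Q_h^a$ is even and $O(1/x)$ at infinity. Its poles are at the branch points, with orders bounded independently of $I$. By (P), $W_h(\,\cdot\,;I)$ is then admissible, and lies in a finite-dimensional space independent of $I$. By symmetry the same holds in each variable, which proves the claim.

Finally, $\Theta^aQ^a_h/H_a$ is regular at $\alpha$ and does not contribute to \eq{cauchy}. We have obtained:

\medskip
\noindent\textbf{Result 1.} \emph{For every $q$, all couplings as in \eq{Z}, small $t\neq0$ and $2h+|I|\geq2$,}
\begin{equation}
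\label{TR}
W_h^{a_0}(x_0;I)=-\sum_{a,\alpha}\Res_{x=\alpha}\frac{\Theta^a(x;a_0,x_0)}{4H_a(x)}
\Big[H^{aa}_{h-1}(x,x;I)+{\sum}'H^a_{h_1}(x;I_1)H^a_{h_2}(x;I_2)\Big]dx,
\end{equation}
\emph{where $\sum'$ is the sum in \eq{Q} without the two terms containing $H_a$.}

\medskip
This is the topological recursion of \cite{EO,BEO}, written in terms of odd parts.

\section{The Potts-3 + magnetic field model :}

For $q=3$, $C$ is the Cartan matrix of $D_4$ up to signs. This suggests looking for an eight-sheeted curve which carries the weights of the vector representation. We give the curve, and then prove that it is the right one.

\subsection*{The curve}

Put $G=g_1g_2g_3$ and $p=p_1+p_2+p_3$. With $\{i,j,k\}=\{1,2,3\}$, define $v_1,v_2,v_3,R$ by
\begin{align}
U_i^2&=v_i^2+4g_ix_*-4g_iGR^2\Big(1-\frac{v_i}{c}\Big)-4g_i^2R\Big(v_j+v_k-\frac{v_jv_k}{c}\Big),\label{S1}\\
t&=\frac{G^2R^4}{4c}-\frac{GR^2}{2}\sum_i\frac{v_i}{g_i}\Big(1-\frac{v_i}c\Big)
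+\frac R2\Big(\frac{v_1v_2v_3}{c}-v_1v_2-v_1v_3-v_2v_3\Big),\label{S2}
\end{align}
where
\begin{equation}
\label{S3}
x_*=\frac{GR^2}{2}+\frac c2\sum_i\frac{U_i-v_i}{g_i},
\end{equation}
and where $v_i=U_i$, $R=0$ at $t=0$.

At this point $dt=U_1U_2U_3\,dR/2\sigma$. If $dR=0$, the other equations give $dv_i=-2g_i\,dx_*/U_i$ and then $dx_*/\sigma=0$. The jacobian is therefore invertible. The solution is unique, analytic near $t=0$, and algebraic.

We assume for the moment that the couplings are generic: $g_2\neq g_3$, and the $U_i^2/g_i$ are distinct. Let
\[
\kappa_i=g_i^{-1/2},\quad \kappa_\pm=\kappa_3\pm\kappa_2,\quad
\xi_\pm=-\frac{\kappa_3v_3\pm\kappa_2v_2}{4},\quad
\mu_\pm=\frac{\kappa_3^3U_3^2\pm\kappa_2^3U_2^2}{4},\quad r=\frac{R}{\kappa_2\kappa_3}.
\]
With $u=r(z^2+1)/(z^2-1)$ and $w=2rz/(z^2-1)$, the curve is
\begin{equation}
\label{curve}
\begin{aligned}
x(z)&=x_*-g_1u^2-v_1u-\xi_+^2(z^2-1)-\xi_-^2(z^{-2}-1),\\
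y(z)&=w\Big(1-\frac{v_1+g_1u}{c}\Big)+\kappa_+\xi_+z+\kappa_-\xi_-z^{-1}.
\end{aligned}
\end{equation}
The function $x$ is even in $z$, and $y$ is odd. In Appendix A we check that Eqs.~(\ref{S1})--(\ref{S3}) give
\begin{align}
\Big(y-\frac xc+\frac p2+\frac t{2x}\Big)^2&=\frac{p_1^2}{4}-\frac x{g_1}+O(1/x)&&(z\to1),\label{A}\\
y^2&=\kappa_\pm(\mu_\pm-\kappa_\pm x)+O(1/x)&&(z^{\pm1}\to\infty).\label{B}
\end{align}

The equation $x(z)=x$ has eight roots $\pm z_1,\dots,\pm z_4$, which we label for $x$ near $\Gamma$. When $t\to0$ at fixed $u$, the equation becomes $x=-g_1u^2-U_1u$. When $t\to0$ at fixed $z$, $x(z)$ tends to $x^0(z)=-\xi_+^2(z^2-1)-\xi_-^2(z^{-2}-1)$, which has simple zeros at $\pm1$ and $\pm\xi_-/\xi_+$. Since $x(z)$ has a double pole at $z=1$, the argument principle gives the following for $\rho$ and then $t$ small.
\begin{itemize}
\item For $|x|\leq\rho$, a small disc around $z=1$, on whose boundary $|x^0|>\rho$, contains three roots $z_1,z_2,z_3$. We call $z_1$ the one with $u$ close to $-p_1$, and $z_4$ the root close to $\xi_-/\xi_+$. Both $z_1$ and $z_4$ are holomorphic in $D_0$.
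\item For $|x|\geq\rho$, a smaller disc, on whose boundary $|x^0|<\rho$, contains two roots. On $\Gamma$ these are $z_1$ and, by definition, $z_2$.
\end{itemize}
Thus symmetric functions of $(z_2,z_3)$ are single-valued inside $\Gamma$. Symmetric functions of $(z_1,z_2)$, or of $(z_3^2,z_4^2)$, are single-valued outside. So is $z_3z_4$, because the product of the roots gives $z_1z_2z_3z_4=\xi_-/\xi_+$.

Introduce the vectors
\begin{gather*}
\vm_0=(-1,-1,0,0),\quad \vm_1=(1,0,0,0),\quad \vm_2=\tfrac12(1,1,1,-1),\quad \vm_3=\tfrac12(1,1,1,1),\\
\vn_0=(0,-1,1,0),\quad \vn_1=(1,-1,0,0),\quad \vn_2=(0,0,1,-1),\quad \vn_3=(0,0,1,1).
\end{gather*}
They satisfy $\vn_a=\sum_bC_{ab}\vm_b$ and $\vn_a\cdot\vm_b=\delta_{ab}$. To an odd rational function $\chi(z)$ we associate the vector with components $\chi_j=\chi(z_j(x))$. The preceding remarks give:

\medskip
\noindent(M) \emph{For odd rational $\chi,\tilde\chi$, the function $\vm_a\cdot\chi$ is meromorphic outside $D_a$, and $(\vn_a\cdot\chi)(\vn_a\cdot\tilde\chi)$ is meromorphic in $D_a$. Poles occur only at the images under $x$ of the poles of $\chi,\tilde\chi$.}

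\subsection*{The disc and the cylinder}

We claim that $H_a=\vn_a\cdot y$, that is,
\begin{equation}
\label{disc}
W_0^0(x)=\frac{2x}c-p-y_1-y_2,\qquad W_0^i(x)=\vm_i\cdot y-\frac xc+\frac{p+p_i}2 .
\end{equation}
By (M), the right sides are holomorphic at finite $x$ outside $D_a$, and $(\vn_a\cdot y)^2$ is holomorphic at finite $x$ in $D_a$. On the sheets $z_1$ and $z_2$, the square root of \eq{A} is taken with opposite signs. This gives $2x/c-p-y_1-y_2=t/x+O(x^{-2})$ and $(y_1-y_2)^2=p_1^2-4x/g_1+O(1/x)$.

As $x\to\infty$, one of $z_3,z_4$ tends to $\infty$ and the other to $0$. \eq{B} then gives $y_3^2+y_4^2$, and also
\[
y_3y_4=-\kappa_+\kappa_-x+\tfrac12(\kappa_+\mu_-+\kappa_-\mu_+)+O(1/x),
\]
the sign being fixed by $z_3z_4\to\xi_-/\xi_+$. Hence $(\vn_i\cdot y)^2=p_i^2-4x/g_i+O(1/x)$ for $i=2,3$ too.

So the right sides of \eq{disc} satisfy (P). Near $\Gamma$ they are analytic in $t$, and they have the correct values at $t=0$ (Appendix A). Let $\Delta^a$ be the difference of the two sides of \eq{disc}, at the lowest order in $t$ where one of these differences is non-zero. By (P), $H_0|_{t=0}\,\Delta^0$ is holomorphic in $D_0$. Thus $\Delta^0$ has at most a simple pole at the origin, and it is $O(x^{-2})$, so it vanishes. Then $H_i|_{t=0}\,\Delta^i$ is entire and $O(1/x)$, so it vanishes too. This proves \eq{disc}.

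Next we claim that, with $z_j=z_j(x)$ and $z'_k=z_k(x')$,
\begin{equation}
\label{cyl}
W_0^{ab}(x,x')=\sum_{j,k=1}^4(\vm_a)_j(\vm_b)_k
\Big[\partial_x\partial_{x'}\log\frac{z_j-z_k'}{z_j+z'_k}-\frac{\delta_{jk}}{(x-x')^2}\Big].
\end{equation}
Fix $(b,x')$, and apply (M) to $y$ and to the odd rational function
\[
\chi(z)=\sum_k(\vm_b)_k\,\partial_{x'}\log\frac{z-z'_k}{z+z_k'} .
\]
Near $x=x'$, the polar part of $\chi_j$ is $-(\vm_b)_j/(x-x')$. The right side of \eq{cyl} is therefore holomorphic outside $D_a$, and it is $O(x^{-2})$ for $a=0$. Also, $\vn_a\cdot\chi$ is odd and holomorphic on $\Sigma_a$: its pole at $x'$ is absent for $a\neq b$, and lies outside $D_a$ for $a=b$.

The difference $f$ of the two sides of \eq{cyl} is thus admissible, and $(Cf)_a\,dx=d\Theta^a-d(\vn_a\cdot\chi)$ is holomorphic on $\Sigma_a$. All residues in \eq{cauchy} vanish, so $f=0$.

The $v_i$ have a direct meaning. Let $M_i(t)$ be the planar part of $\langle\hbar\tr\Phi_i\rangle$. It is the coefficient of $1/x$ in $W_0^0W_0^i$, so that \eq{leg} gives
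\[
H_1^2=p_1^2-4x/g_1+(4M_1-2p_1t)/x+O(x^{-2}).
\]
The differential $\partial_ty|_x\,dx=\partial_ty\,dx-\partial_tx\,dy$ is odd in $z$. By \eq{B} it is regular at $0$ and $\infty$, so its only poles are $z=\pm1$. Near $z=1$, where $y=x/c-(p+W_0^0\mp H_1)/2$ and $\pm H_1\sim2u$, it equals
\[
\Big[-\frac1u+\frac{v_1/g_1-p_1+2\partial_tM_1}{2u^2}+O(u^{-3})\Big]du .
\]
Its poles being simple, it must be $-du/w=[-1/u+O(u^{-3})]\,du$. This gives $\partial_tM_1$. The other $M_i$ follow, since Eqs.~(\ref{S1})--(\ref{S3}) are symmetric in the colours.

\medskip
\noindent\textbf{Result 2.} \emph{For $q=3$, the initial data of the recursion are given by Eqs.~(\ref{disc}) and (\ref{cyl}), and by their limits at non-generic couplings. For all couplings,}
\begin{equation}
\label{Mi}
\frac{\partial M_i}{\partial t}=\frac{U_i-v_i}{2g_i}.
\end{equation}

As a check, take $U_i=-1$, $c=-\frac12$, $g_i=1$, which counts proper colourings. We find $R=-2t-12t^2+\dots$ and $v_i=-1-24t^2-672t^3+\dots$, so $M_i=4t^3+84t^4+\dots$. This agrees with Corollary 2 of \cite{BMN}.

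The planar resolvent $\omega(\phi)=\langle\hbar\tr(\phi-\Phi_1)^{-1}\rangle$ studied in \cite{bonnet,kul} lives on the same curve. Let $d$ be the planar part of $\langle\hbar\tr(\phi-\Phi_1)^{-1}(x-X)^{-1}\rangle$. The change $\Phi_1\to\Phi_1+\epsilon(\phi-\Phi_1)^{-1}(x-X)^{-1}$, combined with \eq{leg}, gives
\[
\big(V_1'(\phi)-\omega(\phi)-x\big)(d-1)=\big(\phi-W_0^0-W_0^1\big)\big(g_1\phi+g_1W_0^1-U_1\big).
\]
Since $d=O(t)$, choosing $\phi=W_0^0+W_0^1$ yields the parametrization
\begin{equation}
\phi=\frac{x(z)}c-y(z)-\frac{p_2+p_3}2,\qquad\omega=V_1'(\phi)-x(z).
\end{equation}
The function $\phi(z)$ has a simple pole at $1$ and double poles at $-1,0,\infty$, so $\omega$ has degree at most seven. When colours 2 and 3 have equal couplings, $\xi_-=0$ and the pole at $0$ disappears. We then recover the degree five of \cite{bonnet}, with no unknown constant left. The branching interactions of \cite{bonnet} only replace $U$ and $c$ by self-consistent values in these planar formulas.

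\subsection*{All genera and all boundary conditions}

Let $\mathbb K$ be the field of rational functions of $v_1,v_2,v_3,R$ and of $U_i,\kappa_i,c$. For generic couplings, $dx$ has ten zeros. They form five pairs $\pm\zeta$, which lie above the five points $\alpha$ of \eq{TR}. Near each of them $\vn_a\cdot\chi=\chi(z)-\chi(\bar z)$, where $z$ and $\bar z$ are two roots that merge.

Each residue in \eq{TR} is therefore the same rational expression in $\zeta$, and their sum is symmetric in the zeros of $dx$. By induction, for $2h+n>2$, $W_h^{a_1\dots a_n}dx_1\cdots dx_n$ is the contraction with $\vm_{a_1},\dots,\vm_{a_n}$ of an odd rational differential in $n$ variables $z$, with coefficients in $\mathbb K$. The expansions of the $z_j(x)$ at infinity also have coefficients in $\mathbb K$. So all correlators of the $\hbar\tr X^k$ lie in $\mathbb K$, order by order in $\hbar$.

Consider now any product of traces $\hbar\tr Y$ of words $Y$ in $X,\Phi_1,\Phi_2,\Phi_3$. We call degree its total number of letters $\Phi$, and argue by induction on the degree. In the presence of the other traces, make the changes of variables
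\[
\Phi_i\to\Phi_i+\epsilon Y,\qquad X\to X+\epsilon Y,\qquad\Phi_i\to\Phi_i+\epsilon[\Phi_i,Y].
\]
In each case, the jacobian and the variation of the other traces have lower degree than the leading term from the action. So, up to terms of lower degree, we may use inside any trace the relations
\[
\Phi_i^2=0,\qquad\Phi_1+\Phi_2+\Phi_3=0,\qquad X\Phi_i=\Phi_iX .
\]
They imply $\Phi_1\Phi_2=-\Phi_2\Phi_1$. Words with three or more letters $\Phi$ then vanish, and $\tr X^k\Phi_1\Phi_2$ vanishes by cyclicity. Only $\tr X^k$ and $\tr\Phi_iX^k$ remain.

Again up to lower degree, inserting several traces $\hbar\tr\Phi_i(x_k-X)^{-1}$ amounts to applying to $A_i$ the product of the operators $L_i(x_k)$, where $L_i=[J_0J_i]_-$. By \eq{leg},
\[
L_iA_i=(J_i^2+J_0J_i-p_iJ_i+x/g_i)A_i ,
\]
and for $|x|>|x'|$ we have
\[
[L_i(x),J_0(x')]=\hbar^2\partial_{x'}\frac{J_0(x)-J_0(x')}{x-x'},\qquad
[L_i(x),J_i(x')]=-\hbar^2\partial_{x'}\frac{J_i(x')}{x-x'} .
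\]
Take $|x_1|>|x_2|>\dots$. Starting from the right, move each $L_i$ onto $A_i$, and reorder with \eq{comm}. We get a finite combination of correlators of the $J_a$ and their derivatives, with rational coefficients. Its expansion at infinity has coefficients in $\mathbb K$, which completes the induction.

It remains to drop the genericity assumption. Near any point $R=0$, $v_i=U_i$, the variety defined by \eq{S1} is smooth, with local coordinates $(U_i,\kappa_i,c,t)$. Our expectation values are holomorphic there, by the bound on the number of graphs. A rational function which is holomorphic near a smooth point is regular at that point. It can therefore be restricted to any values of the couplings.

\medskip
\noindent\textbf{Result 3.} \emph{For $q=3$, all couplings as in \eq{Z} and any words $Y_1,\dots,Y_n$ in $X,\Phi_1,\Phi_2,\Phi_3$, each coefficient of the $\hbar$ expansion of $\langle\hbar\tr Y_1\cdots\hbar\tr Y_n\rangle$ is a rational function of $v_1,v_2,v_3,R$. In particular it is algebraic in $t$.}

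\medskip
In zero field, $v_1=v_2=v_3=v$. Eqs.~(\ref{S1}) and (\ref{S2}) are then a cubic and a quartic in $(v,R)$, with a common point at infinity. So all these series lie in one extension of $\mathbb C(t)$ of degree at most 11. The planar degree found in \cite{BMN} is thus never exceeded, whatever the genus and the boundary colours.

\section{The critical behaviour in a magnetic field :}

We take $c=1$, $U_i=U$ and $(g_1,g_2,g_3)=({\rm e}^{2B},{\rm e}^{-B},{\rm e}^{-B})$, so that a field $B>0$ favours colour 1. For $U>3$ the coefficients of $M_1(t)$ are non-negative. If $t_c$ is its radius of convergence, $\log t_c$ is the planar free energy per face. Set
\[
U^2-6U=38+30\vartheta,\qquad U_c=3+\sqrt{47},\qquad\hat B=5(U_c^2+16)B,
\]
with $U$ close to $U_c$. Since $\nu=U-2$, the low temperature side is $\vartheta>0$.

By uniqueness $v_2=v_3$, and we write
\[
v_1=v-\tfrac25m,\qquad v_2=v_3=v+\tfrac15m,\qquad R=1+\lambda,\qquad v=4-2\lambda+e .
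\]
For $m=B=0$, Eqs.~(\ref{S1}) and (\ref{S2}) read $f=30\vartheta$ and $t=t_s$, where, exactly,
\begin{align}
f&=(1+4R)v^2+(4R^2-8R-6)v-2R^2-38\nonumber\\
&=30(e-\lambda^2)+12\lambda e+8\lambda^3+5e^2-12\lambda^2e+4\lambda e^2,\label{f}\\
t_s&=\tfrac14R^4+\tfrac32R^2v(v-1)+\tfrac12Rv^2(v-3)\nonumber\\
&=\tfrac{105}4+\tfrac34f+\tfrac94(e-\lambda^2)^2+\tfrac32\lambda(1-\lambda)e^2+\tfrac12(1+\lambda)e^3.\label{ts}
\end{align}
The difference of two of the equations (\ref{S1}), linearized in $m$, is proportional to $\Lambda m$, with
\[
\Lambda=2v(1-2R)+4R(R+1)=12\lambda^2-2e-4\lambda e .
\]

\subsection*{The branch leading to the critical point}

Let $\vartheta=B=0$. For $0\leq R\leq1$, $f$ has one positive root $v(R)$. It is simple, and it joins $v(0)=U_c$ to $v(1)=4$. Let us check that the system is non-degenerate along it for $R<1$.

First, $\Lambda=0$ would require $R>\frac12$ and $v=2R(R+1)/(2R-1)$. But then
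\[
(2R-1)^2f=(R-1)^2(32R^3+68R^2+88R-38)>0 .
\]
So $\Lambda>0$. Second,
\[
\partial_vf\,\partial_Rt_s-\partial_Rf\,\partial_vt_s=\tfrac12\Lambda\Pi,\qquad
\Pi=v(v-3)^2-6R(1-R)v-2R^2(3-R).
\]
At $e=0$ we have $f<0$, so $e>0$ on the branch. At $e=0$ we also have $\Pi=36\lambda^2-18\lambda^3>0$, and $\Pi$ increases with $v$ for $v\geq4$. So $\Pi>0$ on the branch.

Hence $dt/dR>0$, and the solution is analytic until it reaches $R=1$, $t=105/4$. This is the critical point of \cite{daul,bonnet}.

\subsection*{The scaling region}

Give $\lambda,m,\vartheta,B$ the weights $1,2,2,4$, and let $O_k$ denote a convergent series whose terms have weight at least $k$. Divide the equations (\ref{S1}) by $g_i$. Their mean, the difference between the second one and the mean, and \eq{S2} become
\begin{gather*}
f=30\vartheta+\tfrac2{25}(2R-1)m^2+O_6,\qquad \Lambda m-m^2=\hat B+O_5,\\
t=t_s+\tfrac3{50}R(2R+1-v)m^2+O_6 .
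\end{gather*}
The first gives $e=\lambda^2+\vartheta-\frac23\lambda^3-\frac25\lambda\vartheta+O_4$. Using \eq{ts}, we obtain
\begin{align}
\hat B&=2(5\lambda^2-\vartheta)m-m^2+O_5,\label{sc1}\\
t&=\tfrac{105}4+\tfrac{45}2\vartheta+\tfrac94\vartheta^2+\tfrac32\lambda^5+\tfrac3{10}\lambda(m^2-\vartheta^2)+O_6.\label{sc2}
\end{align}

Let us first drop the remainders. Fix $\hat B>0$, and follow the root $m$ which tends to $0$ as $\lambda\to-\infty$. With $s=5\lambda^2$ and $d=s-\vartheta-m$, we find $dm/d\lambda=-10\lambda m/d$ and
\[
\frac{dt}{d\lambda}=\frac{3(d+2m)}{10\,d}\,P,\qquad P=2s(d-m)-d^2 .
\]
The function $P$ starts positive, and is negative by the time $s$ or $d-m$ vanishes. It therefore has a zero with $s>0$ and $d>m>0$. At such a zero,
\[
\frac{dP}{dm}=-\frac{d\,[(d-m)^2+3m^2]}{m(d-m)}<0 ,
\]
so this zero is simple and unique.

Now restore the remainders, and replace $(\vartheta,\hat B)$ by $(\epsilon^2\vartheta,\epsilon^4\hat B)$. Choose $\lambda_0$ small, $A$ large, and then $\epsilon$ small. We follow the solution from $R=0$ through three ranges.
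\begin{itemize}
\item For $-1\leq\lambda\leq-\lambda_0$, it is a small perturbation of the non-degenerate branch above.
\item For $-\lambda_0\leq\lambda\leq-A\epsilon$, \eq{sc1} divided by $\lambda^4$ has a unique small root $m/\lambda^2$, which is simple. Then $\lambda^{-4}dt/d\lambda$ stays close to $15/2$.
\item For $\lambda\geq-A\epsilon$, the equations in the variables $\lambda/\epsilon$ and $m/\epsilon^2$ are analytic $O(\epsilon)$ perturbations of the truncated ones. The simple zero of $dt/d\lambda$ persists.
\end{itemize}
So $v_1(t)$ is analytic on the positive axis up to this zero. There it has a square root singularity, since $dv_1/d\lambda=-2+O(\epsilon)$. By \eq{Mi} and Pringsheim's theorem, this point is $t_c$.

\medskip
\noindent\textbf{Result 4.} \emph{For fixed real $\vartheta$ and $\hat B>0$, as $\epsilon\to0^+$,}
\begin{equation}
t_c(\epsilon^2\vartheta,\epsilon^4\hat B)=\tfrac{105}4+\tfrac{45}2\epsilon^2\vartheta+\tfrac94\epsilon^4\vartheta^2+\epsilon^5\,\mathcal F(\vartheta,\hat B)+O(\epsilon^6),
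\end{equation}
\emph{where $\mathcal F$ is given, in terms of parameters $d>m>0$ and $s=d^2/(2(d-m))$, by}
\begin{equation}
\vartheta=s-d-m,\qquad\hat B=m(2d+m),\qquad
\mathcal F=-\frac3{50}\sqrt{\frac s5}\,\big(s^2+5m^2-5\vartheta^2\big).
\end{equation}

At $\vartheta=0$ we have $d=\sqrt2\,m$, and $\mathcal F$ is a non-zero multiple of $\hat B^{5/4}$. Thus $\delta=4$. For $\hat B\to0$,
\[
\mathcal F(\vartheta,\hat B)-\mathcal F(\vartheta,0^+)\sim
\begin{cases}
-\dfrac{3}{10\sqrt5}\;\vartheta^{1/2}\,\hat B&(\vartheta>0),\\[2ex]
-\dfrac{3}{160\sqrt5}\;|\vartheta|^{-3/2}\,\hat B^2&(\vartheta<0).
\end{cases}
\]
The scaling function therefore has $\beta=1/2$ and $\gamma=3/2$. These are the values implied by the KPZ dimensions $1/5$ of the spin and $3/5$ of the energy.

\section{Conclusion}

The equations of motion of the Potts-$q$ model become $q+1$ quadratic equations of the same form, once they are written for the currents $J_a$. We have solved them to all orders in $1/N$, in terms of the disc and cylinder amplitudes. For $q=3$ we have computed these two amplitudes in arbitrary magnetic fields. This shows that all correlators of traces are algebraic at every genus, and it gives the magnetic equation of state.

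Two questions are left open. For $q\geq4$ the recursion holds, but the reflection group defined by $C$ is infinite, and we have no closed form for the initial data in a field. For $q=3$, our critical analysis is limited to the sphere and to a field favouring one colour.

\appendix
\section{The expansions of the Potts-3 curve :}

We use $g_1r^2=GR^2$ and
\begin{gather*}
S\equiv\kappa_+\xi_++\kappa_-\xi_-=-\frac12\Big(\frac{v_2}{g_2}+\frac{v_3}{g_3}\Big),\qquad
r(\kappa_+\xi_+-\kappa_-\xi_-)=-\frac R2(v_2+v_3),\\
T\equiv\xi_+^2+\xi_-^2=\frac18\Big(\frac{v_2^2}{g_2}+\frac{v_3^2}{g_3}\Big),\qquad
r(\xi_+^2-\xi_-^2)=\frac R4v_2v_3 .
\end{gather*}

\emph{Near $z=1$.} Here $u\to\infty$, $w=u-r^2/2u-r^4/8u^3+\dots$, and $z^{\pm1}=1\pm r/u+r^2/2u^2+\dots$. Thus
\[
x=-g_1u^2-v_1u+x_*-\frac{Rv_2v_3}{2u}-\frac{2r^2T}{u^2}+O(u^{-3}),
\]
and $y-x/c+p/2+t/2x=u+\eta_0+\eta_1/u+\eta_2/u^2+O(u^{-3})$, with
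\begin{gather*}
\eta_0=\frac{GR^2}{2c}+S-\frac{x_*}c+\frac p2,\qquad
\eta_1=-\frac{r^2}2\Big(1-\frac{v_1}c\Big)-\frac R2\Big(v_2+v_3-\frac{v_2v_3}c\Big),\\
\eta_2=\frac{g_1r^4}{8c}+\frac{Sr^2}2+\frac{2r^2T}c-\frac t{2g_1}.
\end{gather*}
The orders $u$, $1$ and $1/u$ of \eq{A} are
\[
2g_1\eta_0=v_1,\qquad U_1^2=v_1^2+4g_1x_*+8g_1^2\eta_1,\qquad 2g_1\eta_2+v_1\eta_1=\tfrac12Rv_2v_3 .
\]
These are \eq{S3}, \eq{S1} for $i=1$, and \eq{S2}.

\emph{Near $z^{\pm1}=\infty$.} Here $u=\pm r+O(z^{\mp2})$ and $w=\pm2rz^{\mp1}+O(z^{\mp3})$. So $y^2+\kappa_\pm^2x=\kappa_\pm E_\pm+O(1/x)$, with
\[
E_\pm=\kappa_\pm\big(x_*-GR^2\mp v_1r+T\big)+2\kappa_\mp\xi_+\xi_-\pm4r\xi_\pm\Big(1-\frac{v_1\pm g_1r}{c}\Big).
\]
We find
\[
\frac{E_++E_-}{2\kappa_3}=x_*+\frac{v_3^2}{4g_3}-GR^2\Big(1-\frac{v_3}c\Big)-g_3R\Big(v_1+v_2-\frac{v_1v_2}c\Big),
\]
which equals $U_3^2/4g_3$ by \eq{S1} for $i=3$. Likewise $(E_+-E_-)/2\kappa_2=U_2^2/4g_2$ by \eq{S1} for $i=2$. Hence $E_\pm=\mu_\pm$, which is \eq{B}.

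\emph{At $t=0$.} For $x$ near $\Gamma$, the values $u_1,u_2$ of $u$ at $z_1,z_2$ are the simple, non-zero roots of $x=-g_1u^2-U_1u$. The points $z_3,z_4$ are simple roots of $x^0(z)=x$, distinct from $\pm1$. All four depend analytically on $t$, and so do the $y_j$.

At $t=0$ we have $y_j=u_j+x/c-(p_2+p_3)/2$ for $j=1,2$, so that $y_1+y_2=2x/c-p$. With $z_4=\xi_-/(\xi_+z_3)$, we also get
\[
y_1-y_2=u_1-u_2,\qquad y_3-y_4=2\kappa_2(\xi_+z_3-\xi_-/z_3),\qquad y_3+y_4=2\kappa_3(\xi_+z_3+\xi_-/z_3).
\]
These three functions have squares $p_i^2-4x/g_i$, and take the values $-p_i$ at $x=0$. Thus \eq{disc} holds at $t=0$.

\end{document}
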